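# Sharp subordination for the sum of two random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the expected resolvent of $A+UBU^*$, with $U$ a Haar unitary, is subordinated to the resolvent of $A$. The error decays as the inverse square of the number of eigenvalues that the resolvent sees. Our estimates hold for all Hermitian $A$ and $B$, in every dimension $N$, and at every distance $\eta$ from the real axis. For bounded matrices they replace Kargin's error terms $N^{-1}\eta^{-6}$ and $N^{-2}\eta^{-6}$ by $N^{-2}\eta^{-5}$ and $N^{-2}\eta^{-3}$, and these exponents are optimal. As an application, we bound the bias of smooth eigenvalue statistics on all scales.

## 1. Introduction

### 1.1. Subordination

Let $A$ and $B$ be Hermitian $N$-by-$N$ matrices, let $U$ be a Haar unitary matrix, and put $H=A+UBU^*$. For a Hermitian matrix $X$, let $G_X(z)=(X-z)^{-1}$ and $m_X=N^{-1}\operatorname{Tr}G_X$, and let $\mu_X$ be its empirical eigenvalue distribution. Throughout, $z\in\mathbb C^+$ and $\eta=\operatorname{Im}z$.

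Free probability predicts that adding $UBU^*$ affects the resolvent of $A$, on average, only by changing its argument. Let $m$ be the Stieltjes transform of the free convolution $\mu=\mu_A\boxplus\mu_B$. By results of Voiculescu [19] and Biane [9] (see [7, Theorem 4.1]), there are analytic functions $\omega_A,\omega_B$ on $\mathbb C^+$ such that
$$
m=m_A(\omega_B)=m_B(\omega_A),\qquad \omega_A+\omega_B-z=-1/m. \tag{1.1}
$$
They have imaginary parts at least $\eta$ and are asymptotic to $z$ at infinity.

Kargin [13] proved a matrix version of this, with the approximate subordination function $\widetilde\omega_B=z-\mathbb E\operatorname{Tr}(UBU^*G_H)/\mathbb E\operatorname{Tr}G_H$. For bounded $A,B,z$ and $N\gg\eta^{-7}$, he showed that
$$
\mathbb EG_H-G_A(\widetilde\omega_B)=O(N^{-1}\eta^{-6}),\qquad \mathbb Em_H-m_A(\widetilde\omega_B)=O(N^{-2}\eta^{-6}),
$$
and that the entries of $G_H$ concentrate.

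We express the errors through
$$
n=N\eta\operatorname{Im}m(z)=N\int\frac{\eta^2\,\mu(dx)}{|x-z|^2},\qquad y=\min\{\operatorname{Im}\omega_A,\operatorname{Im}\omega_B\}\ge\eta .
$$
The number $n$ is a smoothed count of the eigenvalues predicted within distance $\eta$ of $\operatorname{Re}z$.

**Theorem 1.1.** *There are numerical constants $C,c>0$ such that the following holds for all $N$, all Hermitian $A,B$, all $z\in\mathbb C^+$ and all unit vectors $u$.*

(i) *We have*
$$
\bigl|\langle u,(\mathbb EG_H-G_A(\omega_B))u\rangle\bigr|\le\frac C{n^2}\Bigl(\operatorname{Im}\langle u,G_A(\omega_B)u\rangle+\frac{e^{-cn}}y\Bigr).
$$
*In particular, $\|\mathbb EG_H-G_A(\omega_B)\|\le C/(n^2y)$.*

(ii) *We have*
$$
|\mathbb Em_H-m_A(\omega_B)|\le\frac C{N\eta(1+n)}\le\frac{C\operatorname{Im}m}{n^2}.
$$

(iii) *For $0<\delta\le1$,*
$$
\mathbb P\bigl\{|\langle u,(G_H-G_A(\omega_B))u\rangle|>\delta\operatorname{Im}\langle u,G_A(\omega_B)u\rangle\bigr\}\le Ce^{-cn\delta^2}.
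$$

**Corollary 1.2.** *If $\|A\|,\|B\|,|z|\le K$, then*
$$
\|\mathbb EG_H-G_A(\omega_B)\|\le\frac{CK^4}{N^2\eta^5},\qquad|\mathbb Em_H-m|\le\frac{CK^2}{N^2\eta^3}. \tag{1.2}
$$
*If also $n\ge C\log(2K/\eta)$, then $|\widetilde\omega_B-\omega_B|\le Cn^{-2}\operatorname{Im}\omega_B$, and Theorem 1.1 holds with $\widetilde\omega_B$ in place of $\omega_B$.*

The last condition is satisfied throughout the range $N\gg\eta^{-7}$.

Let us compare this with the work that followed [13].

- Tarrago [18] gave explicit versions of Kargin's estimates without norm assumptions.
- Bao, Erdős and Schnelli [2, 3, 4] proved local laws down to $\eta=N^{-1+\varepsilon}$ in the regular bulk and at regular edges. In the bulk their errors are $N^\varepsilon(N\eta)^{-1/2}$ for entries and $N^\varepsilon(N\eta)^{-1}$ for traces, which is essentially the size of the fluctuations. Part (iii) is a statement of this kind.
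- Parraud [14, 15] treated expectations for general polynomials in Haar and deterministic matrices. The bound for Stieltjes transforms in [14] is of order $N^{-2}\eta^{-5}\log^2N$, which is small only for $\eta\gg N^{-2/5}$.

The main content of Theorem 1.1 is in (i) and (ii). These bounds lie below the size of the fluctuations, reach the scale of single eigenvalues, and require no regularity of $\mu$. In the regular bulk both are $O((N\eta)^{-2})$.

We do not know whether the exponentially small term in (i) can be omitted. It is negligible under the condition $n\ge C\log(2K/\eta)$.

### 1.2. Local limit for the expected eigenvalue distribution

**Theorem 1.3.** *Let $f\in C^4(\mathbb R)$ be supported in $[-1,1]$. For all Hermitian $A,B$, all $x_0\in\mathbb R$ and all $r>0$,*
$$
\Bigl|\mathbb E\operatorname{Tr}f\Bigl(\frac{H-x_0}r\Bigr)-N\int f\Bigl(\frac{x-x_0}r\Bigr)\mu(dx)\Bigr|\le\frac{C\|f\|_{C^4}}{1+N\mu([x_0-r,x_0+r])}.
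$$

Thus the bias of a smooth statistic is at most of the order of the reciprocal of the number of eigenvalues involved. Bao, Schnelli and Xu [5] showed that this bias tends to zero on mesoscopic scales in the regular bulk.

### 1.3. Rank-one deformations and optimality

The exponents in (1.2) are optimal in the worst case, although particular pairs $A,B$ may have smaller errors.

**Proposition 1.4.** *Let $N$ be even, $B^2=I$ and $\operatorname{Tr}B=0$.*

(a) *If $A=B$, no bound $|\mathbb Em_H-m|\le CN^{-p}\eta^{-q}$ with $p>2$ holds for all even $N$ and $|z|\le5$.*

(b) *If $A$ is a rank-one projection, there are points $z$ with $|z|\le2$ and $\eta\asymp N^{-1/2}$ at which, for large $N$, both bounds in (1.2) are attained up to constant factors.*

### 1.4. Brief overview

We join $G_A(\omega_B)$ to $G_H$ by a path of random matrices $G_t$, $0\le t\le1$, each built from a pair of random subordination functions. The velocity of this path is a divergence on the unitary group plus an error term. The subordination equations can be nearly singular. The main observation, Lemma 3.1, is that the noise is then small in the singular direction.

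Several ingredients have precedents. Integration by parts on $U(N)$ is used as in Pastur and Vasilchuk [16]. The factorization through centered resolvents goes back to Haagerup [11], and random subordination functions appear in [2]. The path is related in spirit to the interpolations of [10, 14] and to the method of characteristics [1, 12, 17]. The moving barrier of Section 4 resembles that of [6].

Section 2 constructs the path and Section 3 estimates the error terms. Section 4 proves Theorem 1.1 and Corollary 1.2. Sections 5 and 6 prove Theorem 1.3 and Proposition 1.4. Two appendices contain auxiliary calculations.

## 2. Random subordination functions

We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$ for matrices of any size, $|X|^2=X^*X$, and $\|X\|_2=N^{-1/2}\|X\|_{\rm HS}$. The trace norm $\|X\|_{\rm Tr}$ is not normalized. For a matrix with four $N$-by-$N$ blocks, put $X^\flat=X_{12}-X_{21}$.

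Let $\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. We identify $\zeta\in\mathbb C^2$ with $\operatorname{diag}(\zeta_1I,\zeta_2I)$ and set $\zeta'=(\zeta_2,\zeta_1)$ and $\zeta^\dagger=\overline{\zeta'}$. The dot product on $\mathbb C^2$ is bilinear.

Fix $z$, and let $\mathsf A=A-z/2$ and $\mathsf B=UBU^*-z/2$. For $w\in(\mathbb C^+)^2$, put
$$
v_k=\operatorname{Im}w_k,\quad F=w_1+w_2,\quad M=(\mathsf A-w_1)^{-1},\quad a=1+FM,\quad b=1+F(\mathsf B-w_2)^{-1}.
$$
By (1.1), $\operatorname{tr}a=\operatorname{tr}b=0$ at $w^\circ=(\omega_B-z/2,\ \omega_A-z/2)$. For $t\in[0,1]$ and $s=1-t^2$,
$$
t^2(H-z)-\frac sF(\mathsf A-w_1)(\mathsf B-w_2)=-\frac1F(\mathsf A-w_1)(1-t^2ab)(\mathsf B-w_2). \tag{2.1}
$$
Let $S$ be the logarithm of the determinant of this matrix. Only its derivatives will be used. Define
$$
R=(1-t^2ab)^{-1},\qquad R'=(1-t^2ba)^{-1},\qquad G=(1-t^2b)RM=M+t^2FMbRM .
$$
Then $G=M$ at $t=0$ and $G=G_H$ at $t=1$. With an auxiliary parameter $\lambda\ne0$, put $\mathcal K=\operatorname{diag}(\lambda a,b/\lambda)$ and
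$$
\mathcal R=(1-t\sigma\mathcal K)^{-1}=1+t\sigma\mathcal G,\qquad
\mathcal G=\mathcal K\mathcal R=\begin{pmatrix}\lambda Ra&t\,abR\\ t\,bRa&bR/\lambda\end{pmatrix},
$$
$$
\Phi=\sqrt{v_1}\begin{pmatrix}R\\ t\,bR/\lambda\end{pmatrix}M,\qquad\Psi=\sqrt{v_1}\,M\,(R',\ t\,bR/\lambda),
$$
$$
j=(\operatorname{tr}\mathcal G_{11},\operatorname{tr}\mathcal G_{22}),\qquad\tau=\operatorname{tr}R=1+t\operatorname{tr}\mathcal G_{12},\qquad\theta=2\tau-1 .
$$
Note that $\operatorname{tr}\mathcal G_{12}=\operatorname{tr}\mathcal G_{21}$. Unless stated otherwise, $\lambda$ is *normalized*, meaning that $|\lambda|^2=v_1/v_2$ and $\gamma:=(w_1+\bar w_2)/(\lambda v_2)\ge0$. Then $\gamma\le|F|/\sqrt{v_1v_2}$.

There are two symmetries. Exchanging $(\mathsf A,w_1,\lambda)$ with $(\mathsf B,w_2,1/\lambda)$ conjugates $\mathcal G$ by $\sigma$. Transposing $\mathsf A$ and $\mathsf B$ transposes $G$ and $\mathcal G$ and turns $\Phi$ into $\Psi^T$. Hence each formula has a *mirror version* with products reversed.

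**Lemma 2.1.** *The inverses above exist. Let $\mathcal N=\frac\eta2\operatorname{diag}(|a-1|^2/v_2,\ |b-1|^2/v_1)$ and $\mathcal D=\mathcal R^*\mathcal N\mathcal R>0$. Then*
$$
s\,\mathcal G^*\mathcal G+\mathcal D=1+t(\sigma\mathcal G+\mathcal G^*\sigma)+\gamma\operatorname{Im}\mathcal G, \tag{2.2}
$$
$$
(\mathsf A+w_2)G-1=FRM,\qquad(\mathsf A-w_1)G-1=t^2FbRM, \tag{2.3}
$$
$$
\operatorname{Im}G\ge\tfrac\eta2G^*G+s\,\Phi^*\Phi. \tag{2.4}
$$

*Proof.* Multiply $\mathsf A(a-1)=w_1a+w_2$ by $(a-1)^*$ and take imaginary parts. This gives
$$
v_1|a|^2+\tfrac\eta2|a-1|^2=v_2+\operatorname{Im}[(w_1+\bar w_2)a]. \tag{2.5}
$$
Together with its analogue for $b$, this reads $\mathcal K^*\mathcal K+\mathcal N=1+\gamma\operatorname{Im}\mathcal K$.

If $x=t\sigma\mathcal Kx\ne0$, then $\langle x,\mathcal Kx\rangle$ is real. So $t^{-2}\|x\|^2+\langle x,\mathcal Nx\rangle=\|x\|^2$, which is impossible. Thus the inverses exist. Multiplying the same relation by $\mathcal R^*$ on the left and $\mathcal R$ on the right gives (2.2).

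The identities (2.3) follow from the two expressions for $G$. They imply $\mathsf AG-1=(w_1+t^2w_2b)RM$, and therefore
$$
\operatorname{Im}G-\tfrac\eta2G^*G=(RM)^*\operatorname{Im}\bigl[(1-t^2b)^*(w_1+t^2w_2b)\bigr]RM .
$$
By the analogue of (2.5) for $b$, the middle factor is at least $s(v_1+t^2v_2|b|^2)$. ∎

Let $\partial_D$ be the complex derivative with respect to $A$ in the direction of a matrix $D$. Treating $\lambda$ as an independent variable, put
$$
\partial_\zeta=F\lambda\zeta_1\,\partial_{w_1}+F\lambda^{-1}\zeta_2\,\partial_{w_2}+(\lambda\zeta_1-\zeta_2/\lambda)\,\lambda\partial_\lambda,\qquad\Gamma_\zeta=(\mathcal G\zeta\mathcal G)^\flat .
$$
For the two coordinate vectors $\zeta$ we write $\partial_k$ and $\Gamma_k$. Appendix A shows that
$$
\partial_\zeta\mathcal G=s\,\mathcal G\zeta\mathcal G-\zeta'-t(\sigma\zeta\mathcal G+\mathcal G\zeta\sigma),\qquad\partial_D\mathcal G=-\frac{\lambda F}{v_1}\Phi D\Psi. \tag{2.6}
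$$
Consequently,
$$
\partial_\zeta\mathcal G^\flat=s\Gamma_\zeta,\qquad\partial_\zeta\tau=ts\operatorname{tr}(\mathcal G\zeta\mathcal G)_{12}-t^2\zeta\cdot j,\qquad\partial_\zeta j=J\zeta, \tag{2.7}
$$
where the symmetric $2$-by-$2$ matrix $J$ is defined by $\psi\cdot J\zeta=s\operatorname{tr}(\psi\mathcal G\zeta\mathcal G)-\theta\,\psi\cdot\zeta'$.

We measure the stability of the equations $j=0$ by
$$
Q(\zeta)=|\zeta^\dagger\cdot J\zeta|=Q(\zeta^\dagger).
$$
Let $\Delta=\mathcal G\zeta-\zeta'\mathcal G^*$ and $\mathfrak d=\operatorname{tr}\mathcal D$. The trace of (2.2) gives
$$
\mathfrak d':=2\operatorname{Re}\theta-s\|\mathcal G\|_2^2=\mathfrak d-\gamma\operatorname{Im}(j_1+j_2). \tag{2.8}
$$
Since $\|\mathcal G\zeta\|_2^2+\|\mathcal G\zeta^\dagger\|_2^2=|\zeta|^2\|\mathcal G\|_2^2$, we have
$$
\|\Delta\|_2^2=|\zeta|^2\|\mathcal G\|_2^2-2\operatorname{Re}\operatorname{tr}(\zeta^\dagger\mathcal G\zeta\mathcal G),\qquad2|\operatorname{tr}(\zeta^\dagger\mathcal G\zeta\mathcal G)|\le|\zeta|^2\|\mathcal G\|_2^2 .
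$$
Bounding $Q$ from below once by $-\operatorname{Re}(\zeta^\dagger\cdot J\zeta)$ and once by the triangle inequality, we obtain
$$
2Q(\zeta)\ge\mathfrak d'|\zeta|^2+\max\bigl\{s\|\Delta\|_2^2,\ 2(|\theta|-\operatorname{Re}\theta)|\zeta|^2\bigr\}. \tag{2.9}
$$

**Proposition 2.2.** *For every $(t,U)$, the equations $j=0$ have exactly one solution $w\in(\mathbb C^+)^2$. At this solution $J$ is invertible, $\operatorname{Re}\theta>0$ and $v_k\ge\eta/4$.*

*Proof.* Consider any solution. Then $2\operatorname{Re}\theta\ge\mathfrak d'=\mathfrak d>0$, so $J$ is invertible by (2.9). Both $(1-a)R'$ and $(1-b)R$ have normalized trace $\tau$. Hence
$$
\tfrac\eta2(v_1^{-1}+v_2^{-1})|\tau|^2\le\mathfrak d\le2\operatorname{Re}\theta\le2|\tau|^2,
$$
which gives $v_k\ge\eta/4$. By (2.3),
$$
q(p):=\operatorname{tr}\bigl[(\mathsf A-p)^2G-(\mathsf A-p)\bigr]=\theta F^{-1}(w_1-p)(w_2+p). \tag{2.10}
$$

We claim that the solutions are bounded uniformly in $(t,U)$. By (2.4), $\|G\|\le2/\eta$, so the coefficients of $q$ are bounded. Suppose that $|w_2|\to\infty$ along a sequence of solutions. Then the leading coefficient $\operatorname{tr}G$ tends to zero, and (2.4) gives $G\to0$. Thus $q(p)\to p-\operatorname{tr}\mathsf A$, and the other root $w_1$ tends to $\operatorname{tr}\mathsf A$. This is impossible, since $\operatorname{Im}\operatorname{tr}\mathsf A<0$. By symmetry, $w_1$ is bounded too.

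The set of solutions $(t,U,w)$ is therefore compact. By the implicit function theorem, it is a finite covering of the connected space $[0,1]\times U(N)$. At $t=0$ there is the solution $w^\circ$. At $t=1$ the polynomial $q$ does not depend on $w$, so (2.10) allows at most one solution. ∎

Let $G_t$ be the value of $G$ at this solution. It is smooth in $(t,U)$, and
$$
G_0=G_A(\omega_B),\qquad G_1=G_H .
$$
We write $\mathrm d_D$ for the total derivative in $A$, with $w$ moving so that $j$ remains zero. On quantities independent of $\lambda$,
$$
\mathrm d_D=\partial_D+\partial_{\zeta_D},\qquad\zeta_D=-J^{-1}\partial_Dj .
$$

For anti-Hermitian $X$, let $\delta_Xf=\frac d{dx}f(e^{xX}U)|_{x=0}$, and extend this complex-linearly in $X$. Define $\nabla f$ by $\delta_Xf=\operatorname{Tr}(X\nabla f)$. Put $\operatorname{div}Y=\sum_{i,k}\delta_{E_{ik}}Y_{ik}$, where the $E_{ik}$ are the matrix units. Invariance of the Haar measure gives
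$$
N^{-1}\mathbb E[f\operatorname{div}Y]=-\mathbb E\operatorname{tr}(Y\nabla f). \tag{2.11}
$$

The evolution of $G_t$ is computed in Appendix A. With $Z=\mathcal G^\flat/\tau$,
$$
\frac d{dt}\operatorname{Tr}(DG_t)=\frac1N\bigl(\operatorname{div}\mathrm d_DZ+\mathrm d_D\mathcal E\bigr),\qquad\nabla\operatorname{Tr}(DG_t)=t\,\mathrm d_D\mathcal G^\flat, \tag{2.12}
$$
where
$$
\mathcal E=-\frac t{2\tau^2}\operatorname{tr}\bigl[\mathcal G^\flat(\mathcal G+t\mathcal G\sigma\mathcal G)^\flat\bigr]-t\sum_{k,l=1}^2(J^{-1})_{kl}\operatorname{tr}\Bigl[\Gamma_l\Bigl(\frac{s\Gamma_k}\tau-\frac{(\partial_k\tau)\mathcal G^\flat}{\tau^2}\Bigr)\Bigr]. \tag{2.13}
$$

## 3. Estimates of the error terms

This section is deterministic. Put
$$
\epsilon=\frac\eta2\Bigl(\frac1{\operatorname{Im}\omega_A}+\frac1{\operatorname{Im}\omega_B}\Bigr),\quad\kappa=\frac{N\epsilon}n,\quad\ell=s+\epsilon,\quad\Lambda=\frac{\sqrt\kappa}\ell,\quad\rho=\frac\epsilon{\ell^2}.
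$$
Then $\epsilon\le1$, $\Lambda^2/N=\rho/n$ and $\int_0^1\rho\,dt\le1$. By (1.1),
$$
1\le\kappa\le|F^\circ|^2/(v_1^\circ v_2^\circ)\le8\kappa .
$$

We work at points $(t,U,w)$ that satisfy
$$
|w_k-w_k^\circ|\le\delta_0v_k^\circ,\qquad\sqrt\kappa\,|\theta-1|\le\delta_0,\qquad\sqrt\kappa\,|j|\le\delta_0\epsilon/\ell, \tag{3.1}
$$
$$
\|\mathcal G\|\le L\Lambda,\qquad\|\mathcal G\|_2\le L\ell^{-1/2}. \tag{3.2}
$$
Here $\delta_0$ is a small numerical constant and $L\ge1$. The constants $C,c$ and those implicit in $\asymp$ are independent of $L$. Those implicit in $\lesssim$ may depend on $L$.

Under (3.1) alone, $|F|^2/(v_1v_2)\asymp\kappa$, $\eta/\min_kv_k\asymp\epsilon$ and $|\tau|\asymp1$. Moreover, (2.2) and (2.8) give
$$
s\|\mathcal G\|\le C\sqrt\kappa,\qquad s\|\mathcal G\|_2^2+\mathfrak d\le C,\qquad s\|\mathcal D\|\le C\kappa. \tag{3.3}
$$
In particular, (3.2) holds automatically, with a numerical $L$, when $s\ge\epsilon/2$.

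**Lemma 3.1.** *Under (3.1) and (3.2),*
$$
|\zeta|^2\lesssim\frac\ell\epsilon Q(\zeta),\qquad\|\Gamma_\zeta\|_2^2\lesssim\frac\kappa{\ell^3}Q(\zeta),\qquad|\partial_\zeta\tau|^2\lesssim\min\{|\zeta|^2,\ \kappa Q(\zeta)\}.
$$
*In particular, $\|J^{-1}\|\lesssim\ell/\epsilon$.*

*Proof.* We first show that $\mathfrak d\ge c\epsilon/\ell$. By the definition of $\mathcal D$,
$$
\mathfrak d\ge\frac\eta{2v_1}\|W\|_2^2,\qquad W:=(b-1)(\mathcal R_{21},\mathcal R_{22})=(-t,\lambda)\mathcal G-(0,1). \tag{3.4}
$$
By symmetry, assume that $v_1\le v_2$, so that $\eta/v_1\asymp\epsilon$ and $|\lambda|\le1$. The second block of $W$ has normalized trace $\lambda j_2-\tau$. Hence $\mathfrak d\ge c\epsilon$. It remains to treat the case $s\le1/100$ and $\mathfrak d\le1/4$.

In that case, take normalized traces of the four blocks in the mirror version of (2.2). The right side becomes $I+O(\delta_0)$. The positive matrix replacing $\mathcal D$ has the same trace $\mathfrak d$. Thus the $2$-by-$2$ matrix with entries $s\operatorname{tr}(\mathcal G\mathcal G^*)_{kl}$ is at least $I/2$. It follows that $\|W\|_2\ge t/\sqrt{2s}-1\ge cs^{-1/2}$, which proves the claim.

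For small $\delta_0$, (2.8) now gives $\mathfrak d'\ge\mathfrak d/2$. By (2.9),
$$
s\|\Delta\|_2^2+\bigl(\mathfrak d+(\operatorname{Im}\theta)^2\bigr)|\zeta|^2\le CQ(\zeta). \tag{3.5}
$$
This proves the first estimate.

If $s\le\epsilon$, the second estimate follows from the first and (3.2). If $s\ge\epsilon$, substitute (2.2) into $\mathcal G\zeta\mathcal G=\Delta\mathcal G+\zeta'\mathcal G^*\mathcal G$. The off-diagonal blocks give
$$
s\Gamma_\zeta=s(\Delta\mathcal G)^\flat-(\zeta'\mathcal D)^\flat+t(\Delta_{22}-\Delta_{11})+\frac\gamma{2i}\Delta^\flat .
$$
Using (3.3) and $\|\mathcal D\|_2^2\le\|\mathcal D\|\mathfrak d$, we find
$$
s^2\|\Gamma_\zeta\|_2^2\le C\kappa\bigl(\|\Delta\|_2^2+\mathfrak d|\zeta|^2/s\bigr)\le C\kappa Q(\zeta)/s .
$$

The bound $|\partial_\zeta\tau|\le C|\zeta|$ follows from (2.7) and (3.3). The same substitution as above gives
$$
\partial_\zeta\tau=ts\operatorname{tr}(\Delta\mathcal G)_{12}+\zeta_2\Bigl(t^2(j_2+\bar j_1)-t\operatorname{tr}\mathcal D_{12}+\frac\gamma2\operatorname{Im}\theta\Bigr)-t^2\zeta\cdot j .
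$$
Since $|j|+|\operatorname{tr}\mathcal D_{12}|\le C\mathfrak d\le C\sqrt{\mathfrak d}$, the last estimate follows from (3.3) and (3.5). ∎

For a matrix $D$, put
$$
\nu_1(D)=\ell\,\|\Phi D\Psi\|_{\rm Tr},\qquad\nu_2(D)=\ell\,\|(\Phi D\Psi)^\flat\|_{\rm HS}\le\sqrt2\,\nu_1(D).
$$

**Proposition 3.2.** *Suppose that $j=0$, that (3.1) holds with $\delta_0/2$, and that (3.2) holds. Then*
$$
\frac{|\mathrm d_D\mathcal E|}N\lesssim\frac\rho{n^2}\nu_1(D),\qquad\|\mathrm d_D\mathcal G^\flat\|_2+\|\mathrm d_DZ\|_2\le\sqrt{\frac\rho n}\;\varsigma(D),
$$
*where $\varsigma=C\nu_2+C_L\,n^{-1/2}\nu_1$ and only $C_L$ depends on $L$.*

*Proof.* **The size of $\mathcal E$.** We show that $|\mathcal E|\lesssim\Lambda^2$ at every point satisfying (3.1) and (3.2). The first term of (2.13) is $\lesssim\Lambda/\ell\le\Lambda^2$.

Let $P_\zeta$ be either $s\Gamma_\zeta$ or $(\partial_\zeta\tau)\mathcal G^\flat$. By Lemma 3.1,
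$$
\|P_\zeta\|_2^2\lesssim\kappa Q(\zeta)/\ell. \tag{3.6}
$$
Define $\zeta(X)$ by requiring $\psi\cdot J\zeta(X)=\operatorname{tr}(X\Gamma_\psi)$ for all $\psi$. Taking $\psi=\zeta(X)^\dagger$ gives $Q(\zeta(X))\lesssim\kappa\ell^{-3}\|X\|_2^2$. So the operator $X\mapsto P_{\zeta(X)}$ has norm $\lesssim\Lambda^2$ with respect to $\|\cdot\|_2$. It has rank at most two, and its trace is $\sum(J^{-1})_{kl}\operatorname{tr}(\Gamma_lP_k)$. This proves the claim.

**The partial derivative.** Normalize $\nu_1(D)=1$. By (2.6), $\|\partial_D\mathcal G\|_{\rm Tr}\le C\Lambda$. Hence applying $\partial_D$ to the normalized trace of a product of $k\le4$ blocks of $\mathcal G$ gives a quantity of size $\lesssim\Lambda^k/N$. Using also (2.7), we obtain
$$
|\partial_Dj|+|\partial_D\tau|\lesssim\frac\Lambda N\le\frac1n,\qquad\|\partial_DJ\|\lesssim\frac{\ell\Lambda^2}N=\frac\epsilon{\ell n},\qquad|\partial_D\operatorname{tr}(\Gamma_lP_k)|\lesssim\frac{\ell\Lambda^4}N=\frac{\epsilon\Lambda^2}{\ell n}.
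$$
Thus differentiating the traces or the powers of $\tau$ in (2.13) contributes $\lesssim\Lambda^2/n$.

Differentiating $J^{-1}$ replaces $\zeta(X)$ by $\tilde\zeta=-J^{-1}(\partial_DJ)\zeta(X)$. Here
$$
Q(\tilde\zeta)\le\|\partial_DJ\|\,|\tilde\zeta|\,|\zeta(X)|\lesssim n^{-1}\sqrt{Q(\tilde\zeta)\,Q(\zeta(X))}.
$$
So the rank-two argument gains a factor $1/n$. Altogether, $|\partial_D\mathcal E|\lesssim\Lambda^2/n$.

**The motion of $w$.** Fix a unit vector $h\in\mathbb C^2$. Follow the holomorphic flow of $\partial_{J^{-1}h}$ in the variables $(w,\lambda)$ for complex time $x$. Along it, $j=xh$.

The parameter $\lambda$ need not stay normalized. However, multiplying $\lambda$ by $\lambda_0$ multiplies $\mathcal G_{11},j_1,\partial_1,\Gamma_1$ by $\lambda_0$, divides $\mathcal G_{22},j_2,\partial_2,\Gamma_2$ by $\lambda_0$, and leaves $\mathcal E$ unchanged. So our bounds hold on the compact set where $w$ satisfies (3.1) and (3.2) with $8L$ in place of $L$, and $|\lambda|$ is within a factor two of its normalized value.

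On this set, (2.6), (3.3) and Lemma 3.1 show that each of
$$
w_k/v_k^\circ,\qquad\log\lambda,\qquad\sqrt\kappa\,\theta,\qquad\mathcal G/\Lambda\ \text{ in }\|\cdot\|,\qquad\sqrt\ell\,\mathcal G\ \text{ in }\|\cdot\|_2
$$
moves at speed $\lesssim\sqrt\kappa\,\ell/\epsilon$. The flow therefore exists and stays in the set for $|x|\le c_L\epsilon/(\sqrt\kappa\,\ell)$. Cauchy's estimate on this disc gives
$$
|\partial_{\zeta_D}\mathcal E|\lesssim\Lambda^2\,\frac{\sqrt\kappa\,\ell}\epsilon\,|\partial_Dj|\lesssim\frac{\Lambda^2}n .
$$
This proves the first assertion.

**The second assertion.** By (2.6), $\|\partial_D\mathcal G^\flat\|_2^2\le C\nu_2^2\rho/n$. Up to bounded factors, the other terms in $\mathrm d_D\mathcal G^\flat$ and $\mathrm d_DZ$ are $(\partial_D\tau)\mathcal G^\flat$ and the two matrices $P_{\zeta_D}$. We have
$$
Q(\zeta_D)\le|\zeta_D||\partial_Dj|\lesssim\ell\Lambda^2/(\epsilon N^2).
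$$
By (3.2) and (3.6), each of these terms has squared norm $\lesssim\kappa\Lambda^2/(\epsilon N^2)=\rho/n^2$. ∎

## 4. Approximate subordination

It remains to show that the hypotheses of Proposition 3.2 hold with high probability. We first express them through affine functions of $G_t$ with deterministic coefficients.

Put $p_1=-w_2$, $p_2=w_1$ and $\alpha_k=\sqrt{v_k}/|F|$. Let $\mathcal C$ be the column, and $\mathcal C'$ the row, with blocks $\alpha_k(\mathsf A-p_k)$. Let $\alpha$ be the column with blocks $\alpha_kI$. A superscript $\circ$ on these objects denotes their values at $w^\circ$. The definitions and (2.3) give the following facts and their mirror versions.

- **(F1)** The blocks of $\mathcal CG-\alpha$ are those of $\Phi$, multiplied by scalars of modulus $1$ and $t$.
- **(F2)** The blocks of $\Phi\mathcal C'$ are $\mathcal G_{11}$, $1+t\mathcal G_{12}$, $\mathcal G_{21}$ and $t\mathcal G_{22}$, multiplied by scalars of modulus $\sqrt{v_1v_2}/|F|$.

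Define a $2$-by-$2$ matrix $\xi$, with Euclidean norm $|\xi|$, by
$$
\xi_{kl}=\frac{\sqrt{v_k^\circ v_l^\circ}}{v_1^\circ v_2^\circ}\operatorname{tr}\bigl[(\mathsf A-p_k^\circ)(\mathsf A-p_l^\circ)(G_t-G_0)\bigr].
$$

**Lemma 4.1.** *The difference $\operatorname{tr}G_t-m$ is a deterministic linear functional of $\xi$ of norm at most $\operatorname{Im}m$. There is a numerical $\delta_1\le1/3$ such that, if $|\xi|\le3\delta_1$, the solution of $j=0$ satisfies (3.1) with $\delta_0/2$. In that case $\mathcal C=\Theta\mathcal C^\circ$ and $\alpha=\Theta\alpha^\circ$, where $\Theta$ is a $2$-by-$2$ matrix with scalar entries and $\|\Theta-I\|\le1/2$.*

*Proof.* Let $l_1=(p_2^\circ-p)/F^\circ$ and $l_2=(p-p_1^\circ)/F^\circ$. The polynomial (2.10) equals
$$
q(p)=F^\circ l_1l_2+v_2^\circ\xi_{11}l_1^2+2\sqrt{v_1^\circ v_2^\circ}\,\xi_{12}l_1l_2+v_1^\circ\xi_{22}l_2^2 .
$$
Comparing leading coefficients proves the first claim.

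On the circle $|p-w_1^\circ|=xv_1^\circ$ with $x\le1/2$, the first term has modulus at least $xv_1^\circ/2$. The other terms are at most $C|\xi|v_1^\circ$. By Rouché's theorem, $|w_1-w_1^\circ|\le C|\xi|v_1^\circ$, and likewise for $w_2$.

The discriminant of $q$ is $\theta^2=1+O(|\xi|/\sqrt\kappa)$, and $\operatorname{Re}\theta>0$. This gives (3.1). Finally, take $\Theta_{ik}=\alpha_il_k(p_i)/\alpha_k^\circ$, which is $\delta_{ik}+O(|\xi|)$. ∎

Next we differentiate expectations along the path. Let $f(t,G)$ be a real $C^2$ function, with differential $\operatorname{Re}\operatorname{Tr}(D_f\,\cdot)$ in $G$. We write $\nu_k(f)$ and $\varsigma(f)$ for $\nu_k(D_f)$ and $\varsigma(D_f)$. Express $f$ through any real affine functionals $x_i$ of $G$, and define
$$
\{f_1,f_2\}=-\operatorname{Re}\operatorname{tr}\bigl[(\mathrm d_{D_{f_1}}Z)\,\nabla f_2(t,G_t)\bigr],
$$
$$
\mathcal Lf=\partial_tf+\frac1N\operatorname{Re}\mathrm d_{D_f}\mathcal E+\sum_{i,k}\frac{\partial^2f}{\partial x_i\partial x_k}\{x_i,x_k\}.
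$$
This does not depend on the choice of the $x_i$. By (2.11) and (2.12),
$$
\frac d{dt}\mathbb Ef(t,G_t)=\mathbb E\mathcal Lf. \tag{4.1}
$$
We have $\mathcal Lh(f)=h'\mathcal Lf+h''\{f,f\}$ and
$$
\mathcal L(f_1f_2)=f_1\mathcal Lf_2+f_2\mathcal Lf_1+\{f_1,f_2\}+\{f_2,f_1\}.
$$
Wherever Proposition 3.2 applies,
$$
|\{f_1,f_2\}|\le\frac\rho n\,\varsigma(f_1)\varsigma(f_2). \tag{4.2}
$$
Complex functions are treated through their real and imaginary parts.

**Proposition 4.2.** *There is a numerical $n_0$ with the following property. Let $n\ge n_0$, scale $u$ so that $\operatorname{Im}\langle u,G_0u\rangle=1$, and put $g=\langle u,(G_t-G_0)u\rangle$. At $t=1$,*
$$
\mathbb P\{|g|>\delta\text{ or }|\xi|>1\}\le Ce^{-cn\delta^2}\qquad(0<\delta\le1).
$$
*Moreover, there is a random variable $\chi\in[0,1]$ such that, at $t=1$,*
$$
\mathbb P\{\chi<1\}\le Ce^{-cn},\qquad|\mathbb E\chi g|+|\mathbb E\chi\xi|+\mathbb E\chi|\xi|^2\le Cn^{-2}.
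$$

*Proof.* We may assume that $n\delta^2\ge n_0$.

**Step 1. A control function.** Let $t_*$ be the time at which $s=\epsilon/2$. For $t<t_*$, put
$$
V=V_0:=|\xi|^2/\delta_1^2+9|g|^2/\delta^2 .
$$
For $t\ge t_*$ we have $t^2\ge1/2$ and $\ell\asymp\epsilon$, and we must also control (3.2). Define
$$
\widehat\Phi=\mathcal C^\circ G_t-\alpha^\circ,\qquad\widehat\Psi=G_t\mathcal C'^\circ-(\alpha^\circ)^T,\qquad\mathcal X=\epsilon\widehat\Phi\mathcal C'^\circ,\qquad\mathcal Y=\begin{pmatrix}0&\mathcal X\\\mathcal X^*&0\end{pmatrix}.
$$
Let $\vartheta=\int_{t_*}^t\rho\le1$ and $r=r_0e^{K_3\vartheta}$, and let $\phi$ be the function of Lemma B.2. Put
$$
V_1=1+\frac{\|\mathcal X\|_{\rm HS}^2}n,\qquad V_2=\epsilon\bigl(\|\widehat\Phi u\|^2+\|u^*\widehat\Psi\|^2\bigr),\qquad V_3=\frac{r_0^3}n\operatorname{Tr}\phi(\mathcal Y/r),
$$
$$
V=V_0+\delta_2e^{-K_1\vartheta}V_1+\delta_2e^{-K_2\vartheta}V_2+V_3\qquad(t\ge t_*).
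$$
The numerical constants are chosen in the order $\delta_2,K_1,K_2,K_3,r_0,L,n_0$. We take $L$ larger than $1/\delta_2$ and all the other preceding constants.

Let $\beta=\epsilon/\sqrt\kappa$, so that $\beta\le1$ and $N\beta^2=n\epsilon$. The blocks of $\epsilon\mathcal C^\circ\widehat\Psi-\mathcal X$ are the scalars $\epsilon\alpha_k^\circ\alpha_l^\circ(p_k^\circ-p_l^\circ)$. Hence
$$
\|\epsilon\mathcal C^\circ\widehat\Psi-\mathcal X\|\le\beta. \tag{4.3}
$$
Suppose that $t\ge t_*$ and $V_0\le6$. By Lemma 4.1 and (F1), $\Phi$ and $\Psi$ differ from $\widehat\Phi$ and $\widehat\Psi$ by $2$-by-$2$ matrices of scalars that are bounded together with their inverses. By (F2),
$$
1+\|\mathcal G\|\asymp1+\|\mathcal X\|/\beta,\qquad1+\|\mathcal G\|_2\asymp1+\|\mathcal X\|_2/\beta. \tag{4.4}
$$

At $t=t_*$, it follows from (3.3) and (2.4) that $\|\mathcal X\|,V_1,V_2\le C$. Lemma B.2 then gives $V_3\le C/r_0$. For small $\delta_2$ and large $r_0$, the jump of $V$ at $t_*$ is therefore at most $1$ on $\{V_0\le6\}$.

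On $\{V\le6\}$, for $t\ge t_*$, we have $V_1\le L_1:=6e^{K_1}/\delta_2$. Lemma B.2 gives $\|\mathcal X\|\le2r$. By (4.4), we can choose $L$ so that Proposition 3.2 applies on $\{V\le6\}$ at all times. For large $n_0$ we also have $\varsigma\le C\nu_1$.

**Step 2. Estimates on $\{V\le6\}$.** We claim that on this set
$$
\mathcal LV\le\rho/2,\qquad|\mathcal LV|\lesssim n\rho,\qquad\varsigma(V)\lesssim1/\delta. \tag{4.5}
$$

*The term $V_0$.* By (F2) and Lemma 4.1, each entry of $\xi$ has
$$
\nu_1\lesssim\ell(1+\|\mathcal G\|_2)^2\lesssim1,\qquad\nu_2^2\lesssim\ell\Lambda^2/N\le1/n .
$$
Also $\nu_1(g)=\ell\|\Phi u\|\|u^*\Psi\|\lesssim1$. This follows from (2.4) and its mirror version before $t_*$, and from the bound on $V_2$ afterwards. Therefore
$$
|\mathcal Lg|+|\mathcal L\xi|+\bigl|\mathcal L|\xi|^2\bigr|\lesssim\frac\rho{n^2},\qquad|\mathcal LV_0|\lesssim\frac\rho{n\delta^2},\qquad\varsigma(V_0)\lesssim\frac1\delta. \tag{4.6}
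$$

For the remaining terms, let $\Omega=\mathcal Y^2+\beta^2$, so that $\operatorname{Tr}\Omega\le4nV_1$. By (4.3), for Hermitian $X$ the functional $\operatorname{Tr}(X\mathcal Y)$ has
$$
\nu_1\le C\|\Omega^{1/2}X\Omega^{1/2}\|_{\rm Tr},\qquad\nu_2\le C\|\Omega^{1/2}X\Omega^{1/2}\|_{\rm HS}. \tag{4.7}
$$

*The term $V_1$.* By (4.7), $\nu_1(V_1)\lesssim1$ and $\sum_{i,k}\nu_1(\mathcal X_{ik})^2\lesssim n^2$. For $\nu_2$ we need a bound that is linear in $V_1$. Since $\sqrt{v_1}\,G=\Phi_1-t\lambda\Phi_2=\Psi_1-t\lambda\Psi_2$, we have
$$
(\Phi D\Psi)^\flat=\sqrt{v_1}\,(GD\Psi_2-\Phi_2DG)=\frac{\sqrt{v_1}}{t\lambda}(GD\Psi_1-\Phi_1DG).
$$
One of the two prefactors has modulus at most $C\sqrt{\eta/\epsilon}$. Writing $1-t^2b=s-t^2(b-1)$ and using (3.3) and (3.4), we find
$$
\|G\mathcal C'\|_2^2\le\frac{Cv_2}{|F|^2}\bigl(s^2\|\mathcal R\|_2^2+\|W\|_2^2\bigr)\le\frac C{\eta\kappa}.
$$
The mirror bound holds for $\mathcal CG$. The entry $\mathcal X_{ik}$ corresponds to $D=\epsilon\mathcal C'^\circ E_{ki}\mathcal C^\circ$. Hence
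$$
\sum_{i,k}\nu_2(\mathcal X_{ik})^2\le C\epsilon^2\cdot\frac\eta\epsilon\cdot\frac N{\eta\kappa}\cdot nV_1=Cn^2V_1 .
$$
By Proposition 3.2 and (4.2), $|\mathcal LV_1|\le\rho(CV_1+C_L/n)$. We take $K_1$ larger than this $C$.

*The term $V_2$.* By (4.3), $\nu_1(V_2)\lesssim1$. The sum of $\nu_1^2$ over the entries of $\sqrt\epsilon\,\widehat\Phi u$ and $\sqrt\epsilon\,u^*\widehat\Psi$ is at most $CnV_1V_2$. Thus $|\mathcal LV_2|\le\rho(CL_1V_2+C_L/n)$. We take $K_2\ge CL_1$.

*The term $V_3$.* Let $x_i\in[-2,2]$ be the eigenvalues of $\mathcal Y/r$. Put $o_i=x_i^2+\beta^2/r^2\le5$ and $\varphi_i=\phi'(x_i)/x_i\ge0$.

Use as coordinates the entries of $\mathcal Y/r$ in its eigenbasis at the given point. The Hessian of $\operatorname{Tr}\phi$ is then $X\mapsto\sum\phi'[x_i,x_k]\,|X_{ik}|^2$, where brackets denote divided differences [8, Theorem V.3.3]. By (4.7), the $(i,k)$ entry has $\nu_1\le Cr\sqrt{o_io_k}$. Therefore
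$$
\Bigl|\rho^{-1}\mathcal L\operatorname{Tr}\phi(\mathcal Y/r)+K_3\sum_ix_i^2\varphi_i\Bigr|\le\frac{C_L}{n^2}\sum_i\varphi_io_i+\frac{Cr^2}n\sum_{i,k}\phi'[x_i,x_k]\,o_io_k. \tag{4.8}
$$
If $r_0\ge30e^{2K_3}$, then
$$
\frac{r^2}n\sum_k(1+\phi(x_k))o_k\le4V_1+\frac{5r^2V_3}{r_0^3}\le5L_1 .
$$
By Lemma B.2, the right side of (4.8) is thus at most $CL_1\sum\varphi_io_i$ for large $n_0$. Separating the indices with $|x_i|\le\beta/r$ gives
$$
\sum_i\varphi_io_i\le2\sum_ix_i^2\varphi_i+Cn/r^4 .
$$
If $K_3$ is a large multiple of $L_1$, we conclude that $\mathcal LV_3\le CL_1\rho/r_0$. This is at most $\rho/4$ for large $r_0$.

Lemma B.2 also gives $\sum\phi'(x_i)^2\le8n\sum\phi(x_i)\lesssim n^2$. By (4.7), (4.8) and the Cauchy–Schwarz inequality,
$$
\nu_2(V_3)\lesssim1,\qquad\nu_1(V_3)\lesssim\sqrt n,\qquad|\mathcal LV_3|\lesssim\sqrt n\,\rho .
$$
Adding the four terms and taking $n_0$ large proves (4.5). From now on all constants are numerical.

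**Step 3. The tail bound.** For $T\ge1$, let $h'$ be the probability density proportional to $\psi(x)/\cosh(T(x-\frac12))$. Here $\psi$ is a fixed smooth nonnegative function, supported in $[0,1]$ and equal to $1$ on $[\frac14,\frac34]$. The distribution function $h$ satisfies $|h''|\le Th'+Ce^{-cT}$.

By (4.2) and (4.5), we can take $T=cn\delta^2$ so that $|\{V,V\}|\le\rho/(2T)$ on $\{V\le6\}$. For $k\le3$, on either time interval, with left endpoint $t_0$, we then have
$$
\mathcal L\,h\Bigl(V-k-\int_{t_0}^t\rho\Bigr)\le C\rho e^{-cT}.
$$
This holds everywhere, because the left side vanishes on $\{V>5\}$. By (4.1),
$$
\mathbb P\{V(t)\ge k+2\}\le\mathbb P\{V(t_0)>k\}+Ce^{-cT}.
$$
Since $V(0)=0$, we can use $k=0$ before $t_*$ and $k=3$ afterwards. We obtain
$$
\mathbb P\{V_0(t_*)\ge2\}+\sup_t\mathbb P\{V(t)\ge5\}\le Ce^{-cn\delta^2}. \tag{4.9}
$$
This proves the first assertion.

**Step 4. Expectations.** Take $\delta=1$. Let $\chi_t\in[0,1]$ be a smooth function of $V(t)$ that equals $1$ on $[0,5]$ and $0$ on $[6,\infty)$. Let $f$ be $g$, an entry of $\xi$, or $|\xi|^2$.

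By the product rule, (4.5) and (4.6),
$$
|\mathcal L(\chi_tf)|\le C\rho\,(n^{-2}+n\mathbf 1_{\{V\ge5\}}).
$$
The function $\mathbb E\chi_tf$ vanishes at $t=0$. By (4.9), its jump at $t_*$ is at most $Ce^{-cn}$. Integrating (4.1) gives $|\mathbb E\chi_1f|\le Cn^{-2}$, so $\chi=\chi_1$ has the required properties. ∎

**Proof of Theorem 1.1.** Part (iii) is contained in Proposition 4.2 for $n\ge n_0$, and is trivial otherwise. For (i) and (ii) we must remove the cutoff.

Let $z'=\operatorname{Re}z+i\eta'$ with $\eta'\ge\eta$. By the Schwarz–Pick lemma, every analytic $f:\mathbb C^+\to\mathbb C^+$ satisfies $|f(z)-f(z')|\le(\eta'/\eta-1)\operatorname{Im}f(z')$. For two such functions, therefore,
$$
|f(z')-f_0(z')|\le\operatorname{Im}f_0(z')\quad\Longrightarrow\quad\eta|f(z)-f_0(z)|\le3\eta'\operatorname{Im}f_0(z').
$$

Let $u$ be a unit vector, and put $X=\langle u,(G_H-G_A(\omega_B))u\rangle$. Given $k$ with $\max\{n,n_0\}\le k<N$, choose $z'$ so that $n(z')=k$. By Lemma B.1,
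$$
\eta'\operatorname{Im}\langle u,G_A(\omega_B(z'))u\rangle\le2\epsilon(z')\le2\epsilon k^2/n^2 .
$$
Proposition 4.2 at $z'$ now yields
$$
\mathbb P\{N\eta|m_H-m|>3k\}+\mathbb P\{\eta|X|>6\epsilon k^2/n^2\}\le Ce^{-ck}.
$$
For $k\ge N$ both events are empty, since $\epsilon N^2/n^2\ge1$ by the same lemma. Integrating in $k$ and using $\epsilon/\eta\le1/y$, we obtain
$$
(\mathbb E|m_H-m|^2)^{1/2}\le\frac{C(1+n)}{N\eta},\qquad(\mathbb E|X|^2)^{1/2}\le\frac{C(1+n^{-2})}y .
$$

For $n<n_0$, these bounds already imply (i) and (ii). For $n\ge n_0$, split each expectation using $1=\chi+(1-\chi)$. Proposition 4.2 and Lemma 4.1 bound the first part. By the Cauchy–Schwarz inequality, the second part is at most $Ce^{-cn}/y$ in (i) and $Ce^{-cn}/(N\eta)$ in (ii).

The norm bound follows because $\|G_A(\omega_B)\|\le1/y$ and the norm of a matrix is at most twice its numerical radius. ∎

**Proof of Corollary 1.2.** We have $n\ge N\eta^2/(9K^2)$ and $y\ge\eta$, which gives (1.2).

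For the second claim, take $t=1$ and keep $w=w^\circ$ fixed. By (2.3),
$$
\tau-1=\sqrt{v_1v_2}\,\xi_{12}/F,\qquad j_1j_2=v_1v_2\,\xi_{11}\xi_{22}/F^2 .
$$
The expectation of (A.2) gives $\mathbb E\tau(\tau-1)=\mathbb Ej_1j_2$. Equivalently, $\mathbb E(\tau-1)=v_1v_2F^{-2}\mathbb E\det\xi$. Hence
$$
(\widetilde\omega_B-\omega_B)\,\mathbb Em_H=\mathbb E\operatorname{tr}\bigl[(\mathsf A-w_1)(G_1-G_0)\bigr]=\frac{v_1}F\,\mathbb E\Bigl[\frac{v_2}F\det\xi-\xi_{22}\Bigr].
$$

From (1.1), $|\omega_A|,|\omega_B|\le(1+K/\eta)/|m|\le18K^3/\eta^2$. Thus $|\xi|\le(2K/\eta)^C$ always. If $n\ge C\log(2K/\eta)$, Proposition 4.2 bounds the last expectation by $Cn^{-2}$. Also $|F\,\mathbb Em_H|\ge1/2$, by Theorem 1.1(ii). This proves the bound on $\widetilde\omega_B-\omega_B$.

By the resolvent identity, replacing $\omega_B$ with $\widetilde\omega_B$ changes $\langle u,G_A(\omega_B)u\rangle$ by at most $Cn^{-2}$ times its imaginary part. The last claim follows. ∎

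## 5. Local law for the expected eigenvalue distribution

We use the Helffer–Sjöstrand formula. For a compactly supported $f\in C^{q+1}$ with $q\ge1$, let
$$
\tilde f(x+i\eta)=\psi(\eta)\sum_{k\le q}f^{(k)}(x)\frac{(i\eta)^k}{k!},
$$
where $\psi$ is smooth, supported in $[-1,1]$, and equal to $1$ near $0$. Then $|\bar\partial\tilde f|\le C_q\|f\|_{C^{q+1}}\eta^q$ on $\mathbb C^+$, and
$$
\mathbb E\operatorname{tr}f(H)-\int f\,d\mu=\frac2\pi\operatorname{Re}\int_{\mathbb C^+}\bar\partial\tilde f\;(\mathbb Em_H-m)\,dx\,d\eta. \tag{5.1}
$$

**Proof of Theorem 1.3.** Since Theorem 1.1 places no restriction on $A$ and $B$, we may shift and rescale them so that $x_0=0$ and $r=1$. Let $k=N\mu([-1,1])$. On the support of $\tilde f$ we have $n\ge k\eta^2/5$. By Theorem 1.1(ii),
$$
N|\mathbb Em_H-m|\le C\eta^{-3}(1+k)^{-1}.
$$
Now apply (5.1) with $q=3$. ∎

## 6. Spikes and optimality

**Proof of Proposition 1.4.** (a) Put $B_U=UBU^*$. By unitary invariance, $\mathbb E[B_U\otimes B_U]=(N\Sigma-I)/(N^2-1)$, where $\Sigma$ exchanges the two tensor factors. Hence
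$$
\mathbb E\operatorname{tr}H^4-\int x^4\,d\mu=2\,\mathbb E\operatorname{tr}(AB_UAB_U)=-\frac2{N^2-1}.
$$
Apply (5.1), with a large $q$, to a smooth function supported in $[-3,3]$ and equal to $x^4$ on $[-2,2]$. The proposed bound would make this difference $O(N^{-p})$, a contradiction.

(b) Let $A=uu^*$, $x_0=(1+\sqrt5)/2$, and $z=x_0+ih/\sqrt N$ with $h>0$ fixed. Put $X=\langle u,B_Uu\rangle$. Since $(1+X)/2$ has the $\operatorname{Beta}(N/2,N/2)$ law, $\sqrt NX$ converges in distribution to a standard Gaussian. The rank-one perturbation formulas give
$$
\langle u,G_Hu\rangle=\frac{z+X}{1+z-z^2+X},\qquad N(m_H-m_B)=\frac{2z-1}{1+z-z^2+X}+O(1).
$$
The denominator is $X-i\sqrt5\,\eta+\eta^2$. Let $g_1$ be the Stieltjes transform of the standard Gaussian law at $i\sqrt5\,h$. By bounded convergence,
$$
N^{-1/2}\,\mathbb E\langle u,G_Hu\rangle\to x_0g_1,\qquad\sqrt N\,(\mathbb Em_H-m_B)\to\sqrt5\,g_1 .
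$$

On the free side, put $g=N^{-1/2}\langle u,G_A(\omega_B)u\rangle=N^{-1/2}(1-\omega_B)^{-1}$, so that $|g|\le1/h$. The equations (1.1) become
$$
\omega_A=z+\frac{\omega_B}{N(1-\omega_B)-1}=z+\frac g{\sqrt N}+O(N^{-1}),\qquad\omega_B=z-\frac1{\omega_A}.
$$
Expanding around $x_0$ gives $(g/x_0)^2+i\sqrt5\,h\,(g/x_0)+1\to0$. Let $g_2$ be the Stieltjes transform of the standard semicircle law at $i\sqrt5\,h$. Since $\operatorname{Im}g>0$ and $m_B'(x_0)=\sqrt5/x_0$, we obtain
$$
g\to x_0g_2,\qquad\sqrt N\,(m-m_B)\to\sqrt5\,g_2 .
$$

The Gaussian and semicircle laws differ, so $g_1\ne g_2$ for some $h$. For this $h$, the two errors are at least $cN^{1/2}\asymp N^{-2}\eta^{-5}$ and $cN^{-1/2}\asymp N^{-2}\eta^{-3}$. ∎

## Appendix A. Derivation of formulas (2.6) and (2.12)

From $a=(\mathsf A+w_2)(\mathsf A-w_1)^{-1}$ we get
$$
F\partial_{w_1}a=a^2-a,\qquad F\partial_{w_2}a=a-1,\qquad\partial_Da=-FMDM .
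$$
With the analogous $w$-derivatives of $b$, this gives $\partial_\zeta\mathcal K=\mathcal K\zeta\mathcal K-\zeta'$. Every variation satisfies
$$
\delta\mathcal G=(1+t\mathcal G\sigma)\,\delta\mathcal K\,(1+t\sigma\mathcal G),
$$
and $(1+t\mathcal G\sigma)\mathcal K=\mathcal G$. This proves (2.6).

A superscript $0$ will indicate differentiation in $U$ at fixed $(w,\lambda)$. Since $\delta_X^0b=[X,b]$,
$$
\delta_X^0\mathcal G=\Bigl[\begin{pmatrix}0&0\\0&X\end{pmatrix},\mathcal G\Bigr]+t\,\mathcal G\begin{pmatrix}0&X\\-X&0\end{pmatrix}\mathcal G .
$$
Taking traces, and using $\sum_{i,k}(PE_{ik}P')_{ik}=\operatorname{Tr}P\operatorname{Tr}P'$, we obtain
$$
\delta_X^0j_k=-t\operatorname{tr}(X\Gamma_k),\qquad\delta_X^0\tau=-\frac t2\operatorname{tr}\bigl[X(\mathcal G+t\mathcal G\sigma\mathcal G)^\flat\bigr], \tag{A.1}
$$
$$
\operatorname{div}^0\mathcal G^\flat=N^2\bigl(2t\,j_1j_2-\tau\operatorname{tr}(\sigma\mathcal G)\bigr). \tag{A.2}
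$$

Differentiating (2.1) gives
$$
\partial_\zeta S=-sN\,\zeta\cdot j,\quad\partial_DS=\operatorname{Tr}(DG),\quad\partial_tS=-\operatorname{Tr}(\sigma\mathcal G),\quad\nabla^0S=t\mathcal G^\flat .
$$
Along $j=0$, the total first derivatives of $S$ therefore equal its partial derivatives.

By (A.1), the total derivative of $Z$ in $U$ is $\delta_X^0Z+t\,\partial_{\zeta(X)}Z$, with $\zeta(X)$ as in the proof of Proposition 3.2. Using (A.1) and (A.2) at $j=0$, we find
$$
\operatorname{div}Z=N\frac{dS}{dt}+\frac t{2\tau^2}\operatorname{tr}\bigl[\mathcal G^\flat(\mathcal G+t\mathcal G\sigma\mathcal G)^\flat\bigr]+t\sum_{k,l}(J^{-1})_{kl}\operatorname{tr}(\Gamma_l\,\partial_kZ)=N\frac{dS}{dt}-\mathcal E .
$$

These calculations are algebraic. They remain valid under small complex perturbations of $A$, on which the solution $w$ depends holomorphically. Applying $\mathrm d_D$ to the last identity and to $\nabla S=t\mathcal G^\flat$ proves (2.12).

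## Appendix B. Two auxiliary lemmas

**Lemma B.1.** *On each vertical line, $\epsilon/n^2$ is a nonincreasing function of $\eta$, with limit $N^{-2}$.*

*Proof.* At $w^\circ$ we have $a=(A-z+\omega_A)(A-\omega_B)^{-1}$ and $\operatorname{tr}a=0$. Differentiating in $z$ gives $\omega_A'-1=\omega_B'\operatorname{tr}a^2$. The trace of (2.5) gives $\operatorname{tr}|a|^2=(\operatorname{Im}\omega_A-\eta)/\operatorname{Im}\omega_B$.

Put $\epsilon_A=\eta/\operatorname{Im}\omega_A$ and $h_A=\epsilon_A\omega_A'$, and define $\epsilon_B,h_B$ likewise. The two identities imply $|h_A-\epsilon_A|\le(1-\epsilon_A)|h_B|$. After squaring, this becomes
$$
2\epsilon_A(1-\operatorname{Re}h_A)\le(1-|h_A|^2)-(1-\epsilon_A)^2(1-|h_B|^2).
$$
Let $h=\eta m'/\operatorname{Im}m$. By (1.1) and the Schwarz–Pick lemma, $|h|\le|h_A|\le1$ and $|h|\le|h_B|\le1$. Adding the displayed inequality to its counterpart with $A$ and $B$ exchanged gives
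$$
2\eta\,\partial_\eta\epsilon=\epsilon_A(1-\operatorname{Re}h_A)+\epsilon_B(1-\operatorname{Re}h_B)\le2\epsilon(1-|h|^2)\le4\epsilon(1+\operatorname{Re}h).
$$
Since $\eta\,\partial_\eta\log n=1+\operatorname{Re}h$, monotonicity follows. As $\eta\to\infty$, we have $\epsilon\to1$ and $n\to N$. ∎

**Lemma B.2.** *Let $n\ge8$ and $d(x)=\max\{1-|x|,n^{-1/3}\}$. Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''(x)=x^2d(x)^{-3}$. Then $\phi(x)\ge n/2$ for $|x|\ge2$, and $\phi(x)+x\phi'(x)\le Cx^4$ for $|x|\le1/2$. For $|x'|\le|x|\le2$,*
$$
\phi'(x)^2\le8n\,\phi(x),\qquad0\le\phi'[x,x']\le C\,\frac{\phi'(x)}x\,(1+\phi(x')).
$$

*Proof.* We have $\phi''\ge n$ for $|x|\ge1$, $\phi''\le8x^2$ for $|x|\le1/2$, and $\phi''\le4n$ for $|x|\le2$. Integration gives all the claims except the last.

By symmetry, let $0<x\le2$. On $[x-xd(x)/2,\ x]$ we have $\phi''\ge\phi''(x)/32$. Integrating once and twice gives
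$$
\phi''(x)\le\frac{C\phi'(x)}{x\,d(x)},\qquad\phi(x)\ge\frac{cx^4}{d(x)} .
$$
In particular, $1/d\le C(1+\phi)$ on $[-2,2]$.

If $|x-x'|\ge d(x')/2$, the divided difference is at most $4\phi'(x)/d(x')$. Otherwise $d(x)\ge d(x')/2$, and the divided difference is at most $\phi''(x)$, because $\phi''$ increases with $|x|$. In both cases it is at most $C\phi'(x)/(x\,d(x'))$. ∎
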